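\documentstyle[preprint,tighten,prd,aps]{revtex}

\begin{document}
\draft

\def\mn{m_N}
\def\Im{\mathop{\rm Im}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}
\def\cC{{\cal C}}
\def\ip#1#2{\langle #1,#2\rangle}

\title{Optimal Unitarity Bounds on Nucleon Strangeness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The contributions of arbitrary intermediate states to the nucleon's strange vector form factors are bounded above the $N\bar N$ threshold in terms of the vacuum spectral function of the current. The best possible bound is obtained in closed form for every set of inelastic states and for the sum of all states. No model of a meson form factor is needed. The $K\bar K$ bound used in earlier work is shown not to follow from unitarity and is replaced. With the perturbative spectral function as input, the region above threshold contributes at most $0.09$~fm$^2$ to the electric and $0.04$~fm$^2$ to the magnetic mean square radius. Neither analyticity of the form factors nor spacelike data can lower these limits. Below threshold, an exact expression is given for the part of the remaining continuum that is fixed by the $K\bar K$ amplitudes.
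\end{abstract}

\section{Introduction}

The nucleon has no valence strange quarks, so its matrix element of $\bar s\gamma_\mu s$ is a property of the sea alone. Parity-violating electron scattering at MIT-Bates, MAMI and Jefferson Lab has shown that the associated form factors are small \cite{Arm12}. Several approaches bear on their size and on the hadronic states which produce them.

\begin{enumerate}
\item[(a)] Lattice QCD. A continuum calculation at the physical quark masses \cite{Ale26} gives
\begin{eqnarray}
\langle r_E^2\rangle&=&-0.00545(49)(26)\ {\rm fm}^2,\qquad
\langle r_M^2\rangle=-0.01212(280)(72)\ {\rm fm}^2,\nonumber\\
\mu^s&=&-0.01792(195)(18).\label{lat}
\end{eqnarray}
These are the most precise values available. They are not resolved into intermediate states.

\item[(b)] Hadronic models. Vector meson pole fits yield a mean square radius near $0.2$~fm$^2$ \cite{Jaf89}. Loop calculations find that states heavier than $K\bar K$ matter \cite{Gei97,Bar98}, which raises the question of whether the sum over states converges.

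\item[(c)] Dispersion relations. The $K\bar K$ contribution has been estimated by analytic continuation of $KN$ amplitudes \cite{Ram98,Ham99}, and the $3\pi$ contribution in a resonance model \cite{Ham97}.

\item[(d)] Positivity. The Schwarz inequality limits a timelike form factor by the vacuum polarization \cite{Dre60}. This idea underlies the Meiman-Okubo bounds \cite{Oku71} and the form factor bootstrap \cite{Kar20}, and it has been applied to the nucleon's electromagnetic form factors \cite{Hil10}. A cut below the pair threshold requires additional input \cite{Gop24}.
\end{enumerate}

Unitarity was brought to bear on nucleon strangeness by Musolf, Hammer and Drechsel \cite{Mus97}, following the isovector analysis of Ref.~\cite{Fed58}. They bounded the $K\bar K$ contribution for $t\geq4\mn^2$, and later dispersive studies adopted their bound \cite{Ram98,Ham99,Bel07}. It covers one channel and requires a model of the kaon's strangeness form factor. For the Dirac and Pauli form factors it also assumes that a threshold relation between helicity amplitudes holds at all energies. The extension to $K^*\bar K$ and $K^*\bar K^*$ was left open in Ref.~\cite{Bar98}.

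In the present paper we remove these restrictions. We find the optimal bound for any set of inelastic states, and show that the sum over such states converges absolutely above threshold. For $K\bar K$, the limit of Ref.~\cite{Mus97} turns out to be more restrictive than unitarity allows. We then derive optimal limits on the contribution of the whole physical region to the strangeness moments. Combined with Eq.~(\ref{lat}), they bracket the contribution of the whole unphysical region $t<4\mn^2$ to the radii.

We do not obtain a bound on the unphysical region from unitarity alone, and we show that none follows from our hypotheses. Our limits are therefore constraints on the spectral content of the form factors. They do not compete with Eq.~(\ref{lat}) as determinations of the moments.

Section II sets up the formalism. Section III contains the bounds on the spectral functions, and Section IV applies them to the moments. Section V is a summary. The Appendix proves that analytic form factors come arbitrarily close to the bounds on the radii.

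\section{Formalism}

We work in the isospin limit and write
\begin{equation}
\langle N(p')|\bar s\gamma_\mu s|N(p)\rangle=\bar U(p')\left[F_1(t)\gamma_\mu+{iF_2(t)\over2\mn}\sigma_{\mu\nu}q^\nu\right]U(p),
\end{equation}
with $q=p'-p$ and $t=q^2$. In terms of $\xi=t/4\mn^2$, the Sachs form factors and their leading moments are
\begin{equation}
G_E=F_1+\xi F_2,\quad G_M=F_1+F_2,\quad \langle r^2_{E,M}\rangle=6G'_{E,M}(0),\quad\mu^s=G_M(0).
\end{equation}
We make the usual analyticity assumption. The $F_i$ are analytic and polynomially bounded in the plane cut along $t\geq t_0=9m_\pi^2$. They are real for $t<t_0$ and continuous up to the cut, and $F_1(0)=0$.

\subsection{Open Channels, Time Reversal, and Unitarity}

Fix $t>4\mn^2$ and consider the Hilbert space of open channels $n$ with $I^G(J^{PC})=0^-(1^{--})$. The label $n$ may have continuous parts. Let $f_n$ be the amplitude for the current to create the outgoing state $n$, normalized so that
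\begin{equation}
\|f\|^2=\sum_n|f_n|^2=R(t).\label{comp}
\end{equation}
Here $R$ is the analog of the $e^+e^-$ ratio for the current $\bar s\gamma_\mu s$ with unit charge, so that $R\to3$ at large $t$.

A spin-${1\over2}$ pair of velocity $\beta$ contributes $\beta(|G_M|^2+|G_E|^2/2\xi)$ to $R$, and a spinless pair contributes $\beta^3|F|^2/4$. Both the nucleon and the kaon have two charge states. The transverse and longitudinal $N\bar N$ channels $e_M$ and $e_E$, and the $K\bar K$ channel, therefore have amplitudes
\begin{equation}
f_M=\sqrt{2\beta}\,G_M,\qquad f_E=\sqrt{\beta/\xi}\,G_E,\qquad f_K=\sqrt{\beta_K^3/2}\,F_K^{(s)},\label{norm}
\end{equation}
where $\beta=(1-1/\xi)^{1/2}$, $\beta_K=(1-4m_K^2/t)^{1/2}$, and $F_K^{(s)}$ is the kaon's strangeness form factor.

By time reversal invariance we may choose phases such that the unitary matrix $S=1+2iT$ is symmetric and the amplitudes for incoming states are $\bar f_n$. Then
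\begin{equation}
f=S\bar f,\qquad\hbox{or equivalently}\qquad\Im f=T\bar f.\label{wat}
\end{equation}
Let $\cC$ be a set of channels with projector $P$, and let $e$ be a real unit combination of $e_M$ and $e_E$. As in Ref.~\cite{Mus97}, the contribution of $\cC$ is the real part of the corresponding terms in Eq.~(\ref{wat}):
\begin{equation}
\sigma_\cC(e)=\Re\ip{e}{TP\bar f}.
\end{equation}
Thus $\sigma_\cC(e_M)=\sqrt{2\beta}\,[\Im G_M]_\cC$ and $\sigma_\cC(e_E)=\sqrt{\beta/\xi}\,[\Im G_E]_\cC$. The inner product is antilinear in its first argument. We call $\cC$ inelastic if it contains neither $N\bar N$ channel.

The map $\Theta v=S\bar v$ is antiunitary and satisfies $\Theta^2=1$. Equation (\ref{wat}) says that $\Theta f=f$. Inner products of $\Theta$-invariant vectors are real. Every vector can be written as $v=v_1+iv_2$ with invariant $v_1=(v+\Theta v)/2$ and $v_2=(v-\Theta v)/2i$, and then
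\begin{equation}
\|v\|^2=\|v_1\|^2+\|v_2\|^2,\qquad\ip{v}{\Theta v}=\|v_1\|^2-\|v_2\|^2-2i\ip{v_1}{v_2}.\label{split}
\end{equation}

\subsection{Subtractions}

The number of subtractions was treated as an uncertainty in Ref.~\cite{Mus97}. An argument of the type given in Ref.~\cite{Dre60} settles it. We take $R$ to be bounded for $t\geq4\mn^2$, in accord with asymptotic freedom. Equations (\ref{comp}) and (\ref{norm}) then give $G_M=O(1)$ and $G_E=O(t^{1/2})$ along the cut. Since
\begin{equation}
F_1={\xi G_M-G_E\over\xi-1},\qquad F_2={G_E-G_M\over\xi-1},\label{inv}
\end{equation}
the functions $F_1$ and $\sqrt{t_0-t}\,F_2$ are bounded on the cut.

In the variable $\sqrt{t_0-t}$ the cut plane is a half plane. The Phragm\'en-Lindel\"of theorem states that a polynomially bounded analytic function which is bounded on the edge of a half plane is bounded throughout. Hence $F_2$ needs no subtraction, and one suffices for $F_1$, $G_E$ and $G_M$. In particular,
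\begin{equation}
\langle r_a^2\rangle={6\over\pi}\int_{t_0}^\infty{dt\over t^2}\,\Im G_a(t),\qquad a=E,M.\label{dr}
\end{equation}

\section{Kaon Continuum and Beyond}

\subsection{Arbitrary Intermediate States}

Let $\cC$ be inelastic, and let $R_\cC=\|Pf\|^2=xR$ be its share of the vacuum spectral function. We show that
\begin{equation}
2\beta\,[\Im G_M]_\cC^2+{\beta\over\xi}\,[\Im G_E]_\cC^2\leq\kappa(x)^2R,\qquad
\kappa(x)=\left\{\begin{array}{ll}{1\over2}\sqrt x,&x\leq{1\over2},\\[4pt]x\sqrt{1-x},&x\geq{1\over2},\end{array}\right.\label{main}
\end{equation}
and that equality is possible for every $x$ and every ratio of the two spectral functions. The maximum of $\kappa$ is at $x=2/3$, so that for any inelastic set
\begin{equation}
\kappa\leq{2\over3\sqrt3}\simeq0.385.\label{kmax}
\end{equation}

Since $\sigma_\cC(e)$ is linear in $e$, Eq.~(\ref{main}) is equivalent to $|\sigma_\cC(e)|\leq\kappa\sqrt R$ for all $e$. Put $a=Pf$, which we may take to be nonzero. The vector $e$ is orthogonal to $a$ and to $\bar a$. Consequently
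\begin{equation}
\sigma_\cC(e)={1\over2}\Im\ip{e}{\Theta a},\qquad
|\ip{e}{\Theta a}|^2+{|\ip{a}{\Theta a}|^2\over\|a\|^2}\leq\|a\|^2,\label{bessel}
\end{equation}
where the inequality is Bessel's. Omitting its second term gives the first branch of Eq.~(\ref{main}).

For the second branch, write $a=a_1+ia_2$ as in Eq.~(\ref{split}). Because $f$ is invariant,
\begin{equation}
\|a\|^2=\Re\ip{a}{f}=\ip{a_1}{f}\leq\|a_1\|\sqrt R.
\end{equation}
Hence $\|a_1\|^2\geq x\|a\|^2$, and Eq.~(\ref{split}) yields $\Re\ip{a}{\Theta a}\geq(2x-1)\|a\|^2$. For $x\geq1/2$, Eq.~(\ref{bessel}) now gives
\begin{equation}
|\ip{e}{\Theta a}|^2\leq xR\,[1-(2x-1)^2]=4x^2(1-x)R,
\end{equation}
which completes the proof of the inequality.

To attain it, choose a real unit vector $k$ in $\cC$, and let $e'$ be a real unit $N\bar N$ vector orthogonal to $e$. With $c=\max(0,2x-1)$, take
\begin{eqnarray}
S&=&\left(\begin{array}{cc}c&i\sqrt{1-c^2}\\ i\sqrt{1-c^2}&c\end{array}\right)\ \hbox{on the span of $e$ and $k$},\qquad S=1\ \hbox{elsewhere},\nonumber\\
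f&=&\sqrt R\left[i\sqrt{\min(x,1-x)}\;e+\sqrt x\;k+\sqrt{\max(0,1-2x)}\;e'\right].\label{sat}
\end{eqnarray}
This $S$ is unitary and symmetric, and substitution verifies Eqs.~(\ref{comp}) and (\ref{wat}). One finds $\sigma_\cC(e)={1\over2}\sqrt{(1-c^2)xR}=\kappa\sqrt R$. The $k$ component of $f$ can be given any phase by the replacement $f\to Df$, $S\to DSD^T$, where $D$ rephases $k$. This leaves $\sigma_\cC$ unchanged.

Equation (\ref{main}) holds for any spins and particle numbers. It covers $K^*\bar K$, $K^*\bar K^*$, multi-pion states and hyperon pairs, singly or together.

Annihilation data can tighten the bound. Let $W_\cC=\|PSe\|^2$ be the probability for the $N\bar N$ state $e$ to annihilate into $\cC$. Since $S$ is symmetric, the Schwarz inequality gives $|\sigma_\cC|\leq{1\over2}\sqrt{W_\cC R_\cC}$. For disjoint inelastic sets we have $\sum_jW_j\leq1$ and $\sum_jR_j\leq R$, so that
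\begin{equation}
\sum_j|\sigma_j(e)|\leq{1\over2}\sqrt R.\label{abs}
\end{equation}
The sum over intermediate states thus converges absolutely.

For the sum of all states, including $N\bar N$ itself, $\sigma(e)=\Im\ip{e}{f}$. Equation (\ref{main}) then holds with $\kappa=1$. It is attained by $f=i\sqrt R\,e$, with $S=-1$ on $e$ and $S=1$ elsewhere. If the elastic amplitude is known, one may apply Eq.~(\ref{split}) to $e=e_1+ie_2$. This gives $\sigma(e)=-\ip{e_2}{f}$ and $\|e_2\|^2=\Im\ip{e}{Te}$, whence
\begin{equation}
\sigma(e)^2\leq R\,\Im\ip{e}{Te}.\label{opt}
\end{equation}
The inequalities in this paragraph are the spin-${1\over2}$ form of known positivity conditions \cite{Dre60,Kar20}.

\subsection{The Two-Kaon State}

The partial waves $b_\pm\equiv b_1^{1/2,\pm1/2}$ of Refs.~\cite{Mus97,Ham99} enter the spectral functions as
\begin{equation}
[\Im G_E]_K={\beta_K\sqrt\xi\over4}\,\Re\big(b_+F_K^{(s)*}\big),\qquad
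[\Im G_M]_K={\beta_K\over4\sqrt2}\,\Re\big(b_-F_K^{(s)*}\big).
\end{equation}
Comparison with Eqs.~(\ref{norm}) and (\ref{wat}) identifies $T_{EK}$ and $T_{MK}$ with $\sqrt{\beta/8\beta_K}\;b_+$ and $\sqrt{\beta/8\beta_K}\;b_-$. Unitarity therefore requires
\begin{equation}
|b_+|^2+|b_-|^2\leq{2\beta_K\over\beta},\label{bnew}
\end{equation}
in place of the condition $|b_\pm|\leq1$ used there. The difference consists of the $N\bar N$ phase space and the counting of spin and isospin states.

The right side of Eq.~(\ref{bnew}) exceeds 2. It is reached in Eq.~(\ref{sat}) for any kaon form factor with $R_K\leq R/2$, which includes the pointlike one. Hence there are unitary, time reversal invariant amplitudes which exceed the earlier limits. The Born amplitudes of Ref.~\cite{Mus97} grow with $t$ and do violate Eq.~(\ref{bnew}), but no violation can be inferred at threshold itself.

A second difficulty concerns the Dirac and Pauli form factors. Introduce the $^3S_1$ and $^3D_1$ states $e_S=(\sqrt2e_M+e_E)/\sqrt3$ and $e_D=(e_M-\sqrt2e_E)/\sqrt3$. Equations (\ref{norm}) and (\ref{inv}) give
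\begin{eqnarray}
\Im F_1&=&{\sqrt\xi\;\sigma(e_S)\over\sqrt{3\beta}\,(1+\sqrt\xi)}+{(\xi+2\sqrt\xi)\,\sigma(e_D)\over\sqrt{6\beta}\,(\xi-1)},\nonumber\\
\Im F_2&=&{\sigma(e_S)\over\sqrt{3\beta}\,(1+\sqrt\xi)}-{(1+2\sqrt\xi)\,\sigma(e_D)\over\sqrt{6\beta}\,(\xi-1)}.\label{sd}
\end{eqnarray}
The assumption $b_-=\sqrt2\,b_+$ of Ref.~\cite{Mus97} amounts to dropping the $D$ wave at all energies.

If this relation is imposed only at threshold, no finite bound on the dispersion integrals remains. To see this, use Eq.~(\ref{sat}) with $e=e_D$ for $1+\epsilon\leq\xi\leq2$, and decouple $K\bar K$ from $N\bar N$ elsewhere. The threshold relation is then satisfied. The coefficients of $\sigma(e_D)$ behave as $(\xi-1)^{-5/4}$, so the integrals grow as $\epsilon^{-1/4}$. A finite bound needs information on the $D$ wave, such as Eq.~(\ref{opt}) with the threshold law $\Im\ip{e_D}{Te_D}\propto\beta^5$. For this reason we use the Sachs form factors below.

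\subsection{Below the Nucleon Pair Threshold}

For $4m_K^2<t<4\mn^2$ only mesonic channels are open. Equations (\ref{comp}) and (\ref{wat}) hold in this smaller space. In this subsection we also assume extended unitarity, as dispersive treatments of this region do. For either Sachs form factor it reads
\begin{equation}
\Im G=\ip{g}{f},\qquad\Theta g=g,\label{ext}
\end{equation}
where $g_n$ is the continued $N\bar N\to n$ amplitude multiplied by its kinematic factor.

Let $k$ be the $K\bar K$ channel, with $\ip{k}{Sk}=\eta e^{2i\delta}$ and $0\leq\eta<1$. Define real numbers by
\begin{equation}
e^{-i\delta}f_K=f'+if'',\qquad e^{-i\delta}g_K=g'+ig''.
\end{equation}
The $K\bar K$ contribution to $\Im G$ is $f'g'+f''g''$.

Now decompose $e^{i\delta}k=u+iv$ as in Eq.~(\ref{split}). The invariant vectors $u$ and $v$ are orthogonal, with squared norms $(1+\eta)/2$ and $(1-\eta)/2$. Moreover $\ip{u}{f}=f'$ and $\ip{v}{f}=-f''$, and likewise for $g$. Projecting $f$ and $g$ on the plane of $u$ and $v$, we obtain the full spectral function as
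\begin{equation}
\Im G={2f'g'\over1+\eta}+{2f''g''\over1-\eta}+r,\qquad r^2\leq\Delta_f\Delta_g,\label{bil}
\end{equation}
where
\begin{equation}
\Delta_f=R-{2f'^2\over1+\eta}-{2f''^2\over1-\eta},\qquad
\Delta_g=\|g\|^2-{2g'^2\over1+\eta}-{2g''^2\over1-\eta}.
\end{equation}
The remainder $r$ is the inner product of the components normal to the plane. Its bound is attained when those components are parallel.

The condition $\Delta_f\geq0$ is the inequality of \L ukaszuk and Eidelman \cite{Luk73}, and Eq.~(\ref{bil}) is its bilinear extension. The complex $K\bar K$ amplitudes thus determine more than the $K\bar K$ contribution. If only two channels are open, or if $\Delta_f=0$, they determine the entire spectral function.

As a check, consider the peak of an isolated resonance with $K\bar K$ branching fraction $B>1/2$ and no background. There $\eta=2B-1$ and $f''=g''=\Delta_f=0$, so the total is $1/B$ times the $K\bar K$ part, as factorization requires. In general $\Delta_g$ is unknown, and Eq.~(\ref{bil}) gives no absolute bound.

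\section{Strangeness Moments}

Let $\delta r_a^2$ denote the part of Eq.~(\ref{dr}) which comes from $t>4\mn^2$. For real $u_E$ and $u_M$, apply Eq.~(\ref{main}) with $e$ along $\sqrt\xi\,u_Ee_E+u_Me_M/\sqrt2$. The result is
\begin{equation}
|u_E\,\delta r_E^2+u_M\,\delta r_M^2|\leq{3\kappa\over2\pi\mn^2}\int_1^\infty{d\xi\over\xi^2}\sqrt{{R\over\beta}\Big(\xi u_E^2+{1\over2}u_M^2\Big)}.\label{mom}
\end{equation}
Here $\kappa=1$ for the sum of all states, and $\kappa=2/3\sqrt3$ for any inelastic set. The Appendix shows that both cases are optimal for every $(u_E,u_M)$. This remains so when the form factors are required to be analytic, to fall like any prescribed power of $t$, and to match given spacelike values to any accuracy.

The same integral, restricted to $t>t_1$ and with $\kappa=1/2$, bounds the summed moduli of the contributions of all inelastic states with thresholds above $t_1\geq4\mn^2$. This follows from Eq.~(\ref{abs}). Truncating the sum over states at $t_1$ therefore causes errors $O(t_1^{-1/2})$ in $\langle r_E^2\rangle$ and $O(t_1^{-1})$ in $\langle r_M^2\rangle$.

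For constant $R$ the integrals are elementary:
\begin{equation}
|\delta r_E^2|\leq{3\kappa\sqrt R\over2\pi\mn^2}\,B\Big({1\over2},{3\over4}\Big),\qquad
|\delta r_M^2|\leq{\sqrt2\,\kappa\sqrt R\over\pi\mn^2},\label{const}
\end{equation}
with $B({1\over2},{3\over4})\simeq2.396$. Table I lists the values for $R=3(1+\alpha_s/\pi)\simeq3.3$.

\begin{table}
\caption{Limits on the contributions from $t>4\mn^2$, in fm$^2$. The first two rows use Eq.~(\protect\ref{const}) with $R=3.3$. The last uses $R_K\leq1/2$, which holds whenever $|F_K^{(s)}|\leq1$.}
\begin{tabular}{lcc}
States & $|\delta r_E^2|$ & $|\delta r_M^2|$\\
\hline
All states & 0.092 & 0.036\\
Any inelastic set & 0.035 & 0.014\\
$K\bar K$ & 0.018 & 0.007\\
\end{tabular}
\end{table}

The perturbative value of $R$ need not hold point by point. The Schwarz inequality turns Eq.~(\ref{mom}) into
\begin{equation}
|\delta r_E^2|\leq{3\kappa\over2\pi\mn^2}\sqrt{2\pi\bar R_E},\qquad
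|\delta r_M^2|\leq{3\kappa\over2\pi\mn^2}\sqrt{\bar R_M},\label{avg}
\end{equation}
with the averages $\bar R_E={1\over2}\int_1^\infty R\,\xi^{-3/2}d\xi$ and $\bar R_M=\int_1^\infty R\,\xi^{-2}d\xi$. Setting both to 3.3 gives $0.096$ and $0.038$~fm$^2$ for all states. Quark-hadron duality enters only through this numerical choice.

For the magnetic radius duality can be avoided. The Taylor coefficients of the Euclidean vacuum polarization are $\Pi_j=(-1)^{j+1}(12\pi^2)^{-1}\int_{t_0}^\infty R\,t^{-j-1}dt$. For any real $t_*<4\mn^2$, the Schwarz inequality and the positivity of $R$ give
\begin{equation}
|\delta r_M^2|\leq{6\over\pi}\Big[12\pi^2(\Pi_1+2t_*\Pi_2+t_*^2\Pi_3)\Big]^{1/2}\left[\int_{4\mn^2}^\infty{dt\over2\beta\,(t-t_*)^2}\right]^{1/2}.
\end{equation}
The finest physical-mass ensemble of Ref.~\cite{Cha14} has $(\Pi_1,\Pi_2,\Pi_3)=(0.06630,-0.0534,0.0487)$ in GeV units. At $t_*=1.1$~GeV$^2$ the two brackets are $0.92$ and $0.47$~GeV$^{-2}$, so that $|\delta r_M^2|\leq0.049$~fm$^2$. This number uses central values and the quark-connected correlator only.

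Subtracting the physical region from Eq.~(\ref{lat}), with the limits from Eq.~(\ref{avg}), we find for the entire unphysical region
\begin{equation}
-0.10\leq{\langle r_E^2\rangle_{t<4\mn^2}\over{\rm fm}^2}\leq0.09,\qquad
-0.05\leq{\langle r_M^2\rangle_{t<4\mn^2}\over{\rm fm}^2}\leq0.03,\label{unph}
\end{equation}
up to the much smaller lattice errors. A pole model which obtains $0.2$~fm$^2$ from states below $2\mn$ thus cannot be reconciled with lattice QCD by any contribution above threshold. The compensation would have to come from other mesonic strength below it.

For the magnetic moment, the usual integral of $\Im F_2/t$ has no finite bound, because of the $D$ wave in Eq.~(\ref{sd}). A weighted relation of the Meiman-Okubo type \cite{Oku71} does have one. Put
\begin{equation}
y=\sqrt{1-\xi},\qquad z={1-y}\,\big/\,{(1+y)}\equiv{1-y\over1+y},\qquad h=\sqrt{1-z}\;G_M.
\end{equation}
The physical cut is the circle $z=e^{i\theta}$. On it $|1-z|=2\beta$, so that $|h|^2\leq R$. The unphysical cut is a real segment inside the circle, on which $dz/z=dt/(ty)$. Cauchy's formula for $h(0)$ gives
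\begin{equation}
\left|\,\mu^s-{1\over\pi}\int_{t_0}^{4\mn^2}{dt\over t}\sqrt{2\over y(1+y)}\;\Im G_M\right|\leq{1\over2\pi}\int_0^{2\pi}\sqrt R\;d\theta.\label{mu}
\end{equation}

For constant $R$ the right side is $\sqrt R\simeq1.8$, and it cannot be reduced. Indeed, consider
\begin{equation}
F_1=\mp{4z\sqrt R\over(1+\epsilon-z)^{5/2}},\qquad F_2=\pm{(1+z)^2\sqrt R\over(1+\epsilon-z)^{5/2}}.
\end{equation}
These functions have no unphysical cut and give $G_E=0$. They satisfy $|h|^2=R\,|(1-z)/(1+\epsilon-z)|^5\leq R$, and $\mu^s\to\pm\sqrt R$ as $\epsilon\to0$. No formula built from the subthreshold spectral functions can therefore have a smaller guaranteed error. The much smaller limits on the physical-region part of $\mu^s$ in Ref.~\cite{Mus97} rest on the restriction to $K\bar K$ and on the assumptions discussed in Section III.B.

\section{Summary}

We have determined what unitarity, time reversal and the vacuum spectral function imply for the nucleon's strangeness spectral functions above the $N\bar N$ threshold. Equation (\ref{main}) is optimal for every inelastic set of states. It corrects the two-kaon bound of Ref.~\cite{Mus97} and supplies the bound for vector kaons sought in Ref.~\cite{Bar98}. The sum over states converges absolutely in this region. The resulting limits on the Sachs radii, Eq.~(\ref{mom}), cannot be improved by analyticity of the form factors or by spacelike data. For the Dirac and Pauli integrals no such limits exist.

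Below threshold, Eq.~(\ref{bil}) fixes the part of the remaining continuum that is correlated with $K\bar K$, and Eq.~(\ref{unph}) brackets the total with the help of lattice QCD. A bound on this region without lattice input remains open. It requires information beyond our hypotheses, such as the norm $\|g\|$ of the continued $N\bar N$ amplitudes.

\appendix
\section{Saturation by analytic form factors}

We show here that Eq.~(\ref{mom}) is optimal among form factors which obey the analyticity assumption of Section II together with Eqs.~(\ref{comp}), (\ref{wat}) and (\ref{ext}). No analyticity in $t$ is imposed on $S$ or on the mesonic amplitudes. We take $R$ to be continuous and positive for $t\geq4m_K^2$, and to lie between positive constants $R_-$ and $R_+$ for $t\geq4\mn^2$.

The first step is an approximation property. Let $F_i^0$ be any functions obeying the analyticity assumption. Let $\phi_i$ be continuous complex functions with compact support in $t>4\mn^2$. Fix $Q_0^2>0$ and an integer $N\geq2$. Then for every $\epsilon>0$ there are $F_i$, obeying the analyticity assumption, such that
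\begin{eqnarray}
|F_i-F_i^0|&<&\epsilon\quad\hbox{in a fixed complex neighborhood of }[-Q_0^2,0],\nonumber\\
|F_i(t+i0)-\phi_i(t)|&<&\epsilon\,\xi^{-N}\quad\hbox{for }\xi\geq1.\label{app}
\end{eqnarray}

To prove this, map the plane cut along $t\geq4m_K^2$ onto the unit disk by
\begin{equation}
\zeta={2m_K-\sqrt{4m_K^2-t}\over2m_K+\sqrt{4m_K^2-t}}.
\end{equation}
The two edges of the cut $t\geq4\mn^2$ become a closed arc $\Gamma$ which contains $\zeta=-1$ and omits $\zeta=1$. On this arc $|1+\zeta|^2=16m_K^2/t$. Let $D$ be a closed convex neighborhood of the image of $[-Q_0^2,0]$ inside the open disk. Take it symmetric about the real axis and so thin that the $F_i^0$ are analytic on it. The complement of $D\cup\Gamma$ is connected.

Put $w_2=(1+\zeta)^{2N}$ and $w_1=\zeta w_2$. Define $\psi_i=F_i^0/w_i$ on $D$ and $\psi_i=\phi_i/w_i$ on the upper half of $\Gamma$, with the conjugate values on the lower half. These functions are analytic in the interior of $D$, because $F_1^0(0)=0$. They are continuous on $\Gamma$, because the $\phi_i$ vanish near $\zeta=-1$.

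Mergelyan's theorem \cite{Rud87} states that a function continuous on a compact set with connected complement, and analytic in its interior, is a uniform limit of polynomials. Let $p_i$ approximate $\psi_i$. Averaging $p_i(\zeta)$ with $\overline{p_i(\bar\zeta)}$ makes the coefficients real without increasing the error. The functions $F_i=w_ip_i$ then satisfy Eq.~(\ref{app}) once the approximation is close enough.

The second step is to choose the $\phi_i$ and construct $S$. At each $\xi>1$ let $(S_0,f_0)$ be the pair of Section III.A which saturates the bound in the direction $e$ used in Eq.~(\ref{mom}). For an inelastic set we take $x=2/3$. For small $\lambda>0$ let $I=[1+\lambda,1/\lambda]$. Choose a continuous $\chi$ with compact support in $\xi>1$, with $0\leq\chi\leq1$ and with $\chi=1$ on $I$. Define the $\phi_i$ through Eqs.~(\ref{norm}) and (\ref{inv}), so that the associated $N\bar N$ amplitudes are $(1-\lambda)\chi$ times those of $f_0$.

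For small $\epsilon$, the $N\bar N$ amplitudes $f_N$ of the functions in Eq.~(\ref{app}) obey $\|f_N\|^2<R$ for all $\xi>1$. Complete them to
\begin{equation}
f=f_N+\sqrt{R-\|f_N\|^2}\;k,
\end{equation}
where $k$ is the inelastic channel of Eq.~(\ref{sat}). On $I$, $f$ is uniformly close to $f_0$ when $\lambda$ and $\epsilon$ are small.

Since $f$ and $f_0$ have the same norm, there is a unitary $U$ with $Uf_0=f$ and $\|U-1\|=\|f-f_0\|/\sqrt R$. It may be taken to be an SU(2) rotation in a plane containing both vectors. The matrix $S=US_0U^T$ is unitary and symmetric, and
\begin{equation}
S\bar f=US_0\bar f_0=Uf_0=f.
\end{equation}
Below threshold, $g=(\Im G/R)f$ satisfies Eq.~(\ref{ext}).

On $I$ the ratio of the spectral function to its bound therefore tends uniformly to one. Outside $I$ the spectral function is dominated by the integrand of Eq.~(\ref{mom}), whose integral over that region vanishes as $\lambda\to0$. Taking first $\epsilon$ and then $\lambda$ to zero proves optimality.

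The same construction has two further consequences. First, choose the target $N\bar N$ amplitudes to be ${i\over2}\sqrt{R_-}\,\chi\,e_D$. By Eq.~(\ref{sd}), the integrals of $\Im F_1/t^2$ and $\Im F_2/t$ over $t>4\mn^2$ then grow at least as $\lambda^{-1/4}$ in magnitude. The threshold relation $G_E=G_M$ holds throughout, since the $F_i$ are finite. Second, the $F_i^0$ were arbitrary, so our hypotheses place no limit on the total moments. This is the familiar instability of analytic continuation from part of a boundary, discussed for subthreshold cuts in Ref.~\cite{Gop24}.

\end{document}
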